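\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ka}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\X}{\mathcal X}
\newcommand{\pp}{\mathfrak p}
\newcommand{\pa}{\partial}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\bp}{\noindent\textit{Proof.} }
\newcommand{\ep}{\hfill$\Box$\medskip}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{Lie algebra of vector fields depending on an arbitrary function determines base manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a Lie algebra of vector fields determines the base manifold as soon as it contains the images of finitely many linear differential operators, from functions to vector fields, with no common zero. On connected real-analytic and Stein manifolds one non-zero operator suffices. Isomorphisms of such Lie algebras are induced by diffeomorphisms, and derivations by vector fields. This applies to every analytic, or smooth and locally homogeneous, geometric structure in dimension $n$ whose formal infinitesimal automorphisms depend on an arbitrary function of $n$ variables. It fails for $n-1$ variables. The method is algebraic and gives a counterpart of Skryabin's theorem for Lie algebras of derivations which are not modules.

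\bigskip\noindent
\textit{\textbf{MSC 2020:} Primary 17B66; Secondary 13F45, 17B40, 17B63, 58H05.}

\medskip\noindent
\textit{\textbf{Key words:} vector fields; Lie algebras; differential operators; geometric structures; Poisson brackets; seminormal rings.}
\end{abstract}

\section{Introduction}

By a theorem of Shanks and Pursell \cite{SP}, every isomorphism between the Lie algebras of compactly supported vector fields of two smooth manifolds comes from a diffeomorphism. In the spirit of the Erlangen program, one would like to know which geometric structures have Lie algebras of infinitesimal automorphisms with the same property. This has mostly been decided one structure at a time: for symplectic, contact and volume forms \cite{O,AG}, for foliations \cite{G93}, for Jacobi brackets \cite{G00,G07}, and for particular algebras of divergence-free or hamiltonian derivations \cite{KR,SX,Su}. For axiomatic approaches in the smooth category see \cite{KMO,DL}.

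A general theory exists for \emph{modular} Lie algebras, those which are modules over the algebra of functions. It was developed in \cite{Am,G78} and completed by Skryabin \cite{Sk} (see also \cite{GP}, Theorem 1). He showed that isomorphisms of strongly non-singular modular Lie algebras of derivations come from isomorphisms of the underlying commutative algebras. However, hamiltonian, contact and divergence-free vector fields do not form modules. Grabowski \cite{G07} pointed out that no counterpart of Skryabin's method was known for such Lie algebras. He treated the hamiltonian vector fields of Kirillov's local Lie algebras by identifying points with certain maximal subalgebras of finite codimension.

In this paper we supply such a counterpart. We replace the module structure of $L$ by the existence of \emph{potentials}, that is, of linear differential operators of any order which map all functions into $L$. Nothing is assumed about transitivity, completeness or continuity. The results are as follows.
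\begin{itemize}
\item A strongly non-singular Lie algebra of derivations of a seminormal algebra determines this algebra, if it is spanned by the values of its potentials. For an arbitrary integral domain, one non-zero potential suffices to determine the field of fractions (Theorem \ref{alg}). This describes all Lie isomorphisms of Poisson domains, of any dimension (Corollary \ref{pois}).
\item Isomorphisms of Lie algebras of smooth, real-analytic or holomorphic vector fields with enough potentials are induced by diffeomorphisms (Theorem \ref{geo}). The Lie algebras of \cite{G07} are spanned by the values of particular potentials of order at most one. Derivations are induced by vector fields (Theorem \ref{der}), as was shown for all vector fields in \cite{T} and for symplectic ones in \cite{ALD}.
\item For the infinitesimal automorphisms of an analytic or a locally homogeneous geometric structure, the hypothesis is equivalent to a numerical one: the dimension of the space of $k$-jets of formal infinitesimal automorphisms is not $O(k^{n-1})$, where $n$ is the dimension of the manifold (Proposition \ref{growth} and Theorem \ref{erl}). This threshold is sharp.
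\end{itemize}

We work in characteristic $0$ and with reduced algebras, so our results do not contain Skryabin's theorem in its full generality. Beyond the modular case some restriction of this kind is needed, as an example in Section 5 shows.

The algebraic part uses neither points nor maximal subalgebras. The values of potentials satisfy Lie identities of the same shape as the locality axiom for formal distributions \cite{Kac}. These identities survive any homomorphism, and Lemma \ref{key} converts them into identities between \emph{products} of functions. The latter force the existence of an associative homomorphism. The idea of obtaining smoothness from Joris' theorem \cite{Jo} is taken from \cite{G07}.

\section{Potentials}

Throughout, $\ka$ is a field of characteristic $0$. An \emph{algebra} is an associative commutative unital $\ka$-algebra, and homomorphisms, derivations and operators are $\ka$-linear. The geometric models are the algebras $\cC(N)$ of smooth, real-analytic or holomorphic functions on a second countable Hausdorff manifold $N$. In the two analytic cases $N$ is connected, and in the holomorphic case it is Stein. Global functions then provide local coordinates, so the Lie algebra $\X(N)$ of class $\cC$ vector fields embeds in $\Der(\cC(N))$. Every homomorphism $\cC(N)\to\ka$ is the evaluation at a point (\cite{G78}, Proposition 3.5). Hence homomorphisms $\cC(N)\to\cC(N')$ are pull-backs by maps of class $\cC$.

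Let $M$ be a module over an algebra $A$. For a linear map $D:A\to M$ and $a\in A$ put $(\delta_aD)(f)=D(af)-aD(f)$. Recall that $D$ is a \emph{differential operator of order} $\le m$ if $\delta_a^{m+1}D=0$ for all $a$. By polarization, all products $\delta_{a_0}\cdots\delta_{a_m}$ then kill $D$. For smooth functions and vector fields this is the usual notion. We extend linear maps coefficientwise to formal power series. Then
$$D(e^{ta}f)=e^{ta}\sum_j\frac{t^j}{j!}(\delta_a^jD)(f).$$
Thus $D$ has order $\le m$ exactly when $e^{-ta}D(e^{ta}f)$ is always a polynomial in $t$ of degree $\le m$. In this case
\begin{equation}\label{symb}
D(e^{ta}f)=e^{ta}\bigl(t^mf\,\sigma_m(D)(a)+\dots\bigr),
\end{equation}
where the dots denote terms of lower degree and $\sigma_m(D)(a)=(\delta_a^mD)(1)/m!$ is the \emph{symbol}. If $D\ne0$ has order exactly $m$, then $\sigma_m(D)\neq0$.

The symbol is a polynomial map, by which we mean that it is polynomial on every finite-dimensional subspace. As $\ka$ is infinite, a product of non-zero polynomial maps with values in a field is non-zero. We shall also use the formula
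\begin{equation}\label{br}
[e^{sa}X,e^{tb}Y]=e^{sa+tb}\bigl(tX(b)Y-sY(a)X+[X,Y]\bigr),\qquad X,Y\in\Der(A).
\end{equation}

\medskip\noindent
{\bf Definition 1.} A \emph{potential} of a Lie subalgebra $L\subset\Der(A)$ is a differential operator $D:A\to\Der(A)$ with $D(A)\subset L$. We denote by $I(L)$ the ideal of $A$ generated by the elements $(Df)(h)$, where $D$ is a potential and $f,h\in A$. We call $L$ \emph{parametrized} if it is spanned by the values of its potentials, and \emph{strongly non-singular} if $L(A)$ generates the unit ideal.

\medskip
A modular Lie algebra is parametrized by the potentials $f\mapsto fX$ of order $0$. The hamiltonian derivations of a Poisson algebra are parametrized by $f\mapsto\{f,\cdot\}$. More generally, the image of the anchor $\alpha$ of a local Lie algebra, or of a Jacobi module \cite{G07}, is parametrized by the operators $f\mapsto\alpha(fX)$. The exact divergence-free vector fields of a volume form $\Omega$ in dimension $n\ge2$ are parametrized by the operators defined by $i_{Df}\Omega=d(f\beta)$, with $\beta$ an $(n-2)$-form. A potential of $L$ is also a potential of every larger Lie algebra.

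\begin{prop}\label{pot}
Let $D$ be a potential of $L$ of order $\le m$.
\begin{description}
\item{(a)} For $X\in\Der(A)$, the operator $\ad_X\circ D$ has order $\le m+1$ and symbol $a\mapsto X(a)\,\sigma_m(D)(a)$.
\item{(b)} For $X\in L$ and $g\in A$, the operators $D_X=\ad_X\circ D-D\circ X$ and $f\mapsto D(gf)$ are potentials of order $\le m$.
\end{description}
\end{prop}
\bp By (\ref{symb}) and (\ref{br}), both $[X,D(e^{ta}f)]$ and $D(X(e^{ta}f))$ have the form $e^{ta}(t^{m+1}fX(a)\sigma_m(D)(a)+\dots)$. This proves (a) and the claim about $D_X$. The last claim is clear. \ep

For $L\subset\X(N)$, let $S(L)$ be the open set of points at which some element of $L$ does not vanish. For a potential $D$, let $S(D)$ be the open set of points at which some $Df$ does not vanish.

\begin{cor}\label{noncom}
In the smooth case, let $q\in S(D)$ and let $X$ be a vector field near $q$ with $X(q)\ne0$. Then every neighbourhood of $q$ contains the support of a function $g$ with $[X,Dg]\ne0$.
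\end{cor}
\bp Shrink the neighbourhood so that $X$ has no zero in it. Apply Proposition \ref{pot} (a) there, with $m$ the exact order of the restriction of $D$. \ep

\noindent
{\bf Definition 2.} A Lie algebra $L$ of smooth vector fields on $N$ is \emph{ample} if, for every $X\in L$, the set $\{p:X(p)\ne0\}$ is covered by finitely many sets $S(D)$.

\medskip
Parametrized Lie algebras are ample. So is every $L$ for which finitely many $S(D)$ cover $N$, and every $L$ consisting of compactly supported fields for which all the $S(D)$ together cover $N$.

\section{Auxiliary facts about associative algebras}

A reduced algebra $B$ is \emph{seminormal} \cite{Sw} if, whenever $b,c\in B$ and $b^3=c^2$, there is $a\in B$ with $a^2=b$ and $a^3=c$. Fields are seminormal. Joris' theorem \cite{Jo} says that a real function on a manifold whose square and cube are smooth is itself smooth. So the algebra of smooth functions on any manifold is seminormal.

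A subalgebra $B\subset C$ is \emph{$(2,3)$-closed} in $C$ if $x\in C$ and $x^2,x^3\in B$ imply $x\in B$. A seminormal algebra is $(2,3)$-closed in every reduced algebra containing it, because $a^2=x^2$ and $a^3=x^3$ give $(a-x)^3=0$.

Part (b) of the next lemma is a form of the subintegrality criterion of Roberts and Singh \cite{RS}. We give a short proof.

\begin{lem}\label{exp}
Let $B\subset C$ be algebras, $b\in C$, and $P(t)=c_0+\dots+c_qt^q\in C[t]$. Suppose that $W(t)=e^{bt}P(t)$ belongs to $B[[t]]$.
\begin{description}
\item{(a)} We have $c_q^2\mu\in B$ for every monomial $\mu$ in $b,c_0,\dots,c_q$, including $\mu=1$.
\item{(b)} If $c_0=1$ and $B$ is $(2,3)$-closed in $C$, then $b\in B$.
\end{description}
\end{lem}
\bp (a) The series
$$W(s)\,W(t-s-t_1-\dots-t_r)\,W(t_1)\cdots W(t_r)$$
has coefficients in $B$. Its coefficient of $s^{2q}$ is $(-1)^qc_q^2\,e^{bt}P(t_1)\cdots P(t_r)$.

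(b) We use induction on $q$. For $q=0$ we have $b=W'(0)$. Let $q>0$. We may assume that $C=B[b,c_1,\dots,c_q]$. By (a), the square and the cube of each $c_q\mu$ lie in $B$. Hence $B$ contains the ideal $J=c_qC$. The algebra $B/J$ is $(2,3)$-closed in $C/J$, and $P$ has degree less than $q$ modulo $J$. So $b\in B+J=B$. \ep

A homomorphism $\phi:A\to B$ makes $B$ an $A$-module. We call the corresponding differential operators $A\to B$ differential operators \emph{along} $\phi$. Writing $(R_au)(f)=u(af)$, we have $\delta_a=R_a-\phi(a)$ in this situation.

\begin{lem}\label{uniq}
Let $B$ be reduced. Suppose that the values of some maps $u:A\to B$ generate the unit ideal, and that these maps are differential operators along both $\phi$ and $\phi'$. Then $\phi=\phi'$.
\end{lem}
\bp The operators $R_a-\phi(a)$ and $R_a-\phi'(a)$ commute, and a power of each kills $u$. So a power of $\phi(a)-\phi'(a)$ kills $u$. The values of finitely many $u$ generate the unit ideal, hence $\phi(a)-\phi'(a)$ is nilpotent. \ep

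\noindent
{\bf Definition 3.} A pair of linear maps $u,v:A\to B$ is \emph{$\nu$-local} if
\begin{equation}\label{loc}
\sum_{j=0}^\nu(-1)^j\binom \nu j\,u(a^{\nu-j}f)\,v(a^jg)=0\qquad\text{for all }a,f,g\in A.
\end{equation}
A family of linear maps is \emph{local} if each pair of its members, equal or not, is $\nu$-local for some $\nu$.

\medskip
An equivalent form of (\ref{loc}) is
\begin{equation}\label{loc2}
(\pa_s-\pa_t)^\nu\bigl(u(e^{sa}f)\,v(e^{ta}g)\bigr)=0.
\end{equation}
This condition is $B$-bilinear in $(u,v)$ and persists when $\nu$ increases. Note that it involves no homomorphism from $A$ to $B$.

\begin{theo}\label{fam}
Let $B$ be seminormal. Let $\cU$ be a local family of maps $A\to B$ which contains a map $v$ with $v(1)=1$. Then there is a unique homomorphism $\phi:A\to B$ along which all $u\in\cU$ are differential operators. If the pair $u,v$ is $\nu$-local, then $u$ has order less than $\nu$.
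\end{theo}
\bp Suppose first that $B$ is a field, with algebraic closure $\overline B$. Fix $a\in A$, and put $U(s)=u(e^{sa}f)$ and $V(t)=v(e^{ta})$. Setting $t=0$ in (\ref{loc2}) shows that $U$ satisfies a monic linear differential equation of order $\nu$ with constant coefficients. So $U$ is a finite sum of terms $e^{bs}P_b(s)$, with $b\in\overline B$ and $\deg P_b<\nu$. In particular $V\ne0$ is an exponential polynomial.

The spaces $e^{bs+b't}\,\overline B[s,t]$ are linearly independent and stable under $\pa_s-\pa_t$. This operator is injective on those with $b\ne b'$. By (\ref{loc2}), every exponent occurring in $U$ therefore equals every exponent occurring in $V$. Taking $U=V$, we see that $V$ has just one exponent, which we call $\phi(a)$. It is fixed by the Galois group of $\overline B$ over $B$, so it lies in $B$. For arbitrary $u$ and $f$ we now get $(\pa_s-\phi(a))^\nu U=0$, that is,
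\begin{equation}\label{nil}
(R_a-\phi(a))^\nu u=0.
\end{equation}
The algebra $A\otimes B$ acts on linear maps $A\to B$. The radical of the annihilator of $v$ is a proper ideal which contains all $a\otimes1-1\otimes\phi(a)$. The quotient by this ideal is thus $B$, and $\phi$ is the induced map from $A$ to the quotient. So $\phi$ is a homomorphism.

In general, embed $B$ in the product $C$ of the fraction fields of $B/\pp$, over all prime ideals $\pp$. Applying the first part to each factor, we get a homomorphism $\phi:A\to C$ which satisfies (\ref{nil}). Then $v(e^{ta})=e^{t\phi(a)}P(t)$, with $P\in C[t]$ and $P(0)=1$. Lemma \ref{exp} (b) gives $\phi(a)\in B$. Uniqueness follows from Lemma \ref{uniq}. \ep

\section{From Lie to associative homomorphisms}

The following lemma allows us to pass from brackets to products.

\begin{lem}\label{key}
Let $A$ be reduced and let $L\subset\Der(A)$ be a Lie subalgebra. Suppose that finitely many $X_j,Y_j\in\Der(A)$ satisfy
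\begin{equation}\label{rel}
\sum_j\bigl[[X_j,U],[Y_j,V]\bigr]=0\qquad\text{for all }U,V\in L.
\end{equation}
Then $w(h,k)=\sum_jX_j(h)\,Y_j(k)$ annihilates $I(L)$ for all $h,k\in A$.
\end{lem}
\bp Since $A$ is reduced, it suffices to show that $w(h,k)$ lies in every minimal prime $\pp$ which does not contain $I(L)$. The localization $F=A_\pp$ is a field, and $\pp$ is the kernel of $A\to F$. Derivations extend to localizations, so there is an $A$-linear Lie homomorphism $\Der(A)\to\Der(F)$. We compute in $\Der(F)$.

By the choice of $\pp$, some potential gives a non-zero operator $E:A\to\Der(F)$. Let $m$ be its exact order and $\sigma\ne0$ its symbol. Substitute $U=E(e^{sh})$ and $V=E(e^{tk})$ in (\ref{rel}). We have
\begin{align*}
[X_j,U]&=e^{sh}\bigl(s^{m+1}X_j(h)\,\sigma(h)+\dots\bigr),\\
[Y_j,V]&=e^{tk}\bigl(t^{m+1}Y_j(k)\,\sigma(k)+\dots\bigr).
\end{align*}
By (\ref{br}), the sum in (\ref{rel}) is $e^{sh+tk}$ times a polynomial in $s,t$. Only the first term of (\ref{br}) contributes to its coefficient of $s^{m+1}t^{m+2}$. This gives
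$$w(h,k)\cdot\sigma(h)(k)\cdot\sigma(k)=0\qquad\text{for all }h,k\in A.$$
A non-zero derivation of $F$ does not vanish on the image of $A$. Hence the polynomial maps $(h,k)\mapsto\sigma(h)(k)$ and $(h,k)\mapsto\sigma(k)(k_0)$ are non-zero, for a suitable $k_0\in A$. It follows that $w$ vanishes identically in $F$. \ep

\begin{theo}\label{core}
Let $L_i\subset\Der(A_i)$, $i=1,2$, be Lie subalgebras, with $A_2$ reduced, and let $\Phi:L_1\to L_2$ be a surjective homomorphism. Let $\chi:A_2\to B$ be a homomorphism into a seminormal algebra. For a potential $D$ of $L_1$ and $h\in A_2$ define
$$u_{D,h}:A_1\to B,\qquad u_{D,h}(f)=\chi\bigl(\Phi(Df)(h)\bigr).$$
Assume that the values of these maps generate the unit ideal of $B$, and that so does $\chi(I(L_2))$.
\begin{description}
\item{(a)} There is a unique homomorphism $\phi:A_1\to B$ along which all $u_{D,h}$ are differential operators. Their orders are bounded in terms of the order of $D$.
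\item{(b)} If $X\in L_1$ and $Y\in\Der(B)$ satisfy $Y\circ\chi=\chi\circ\Phi(X)$, then $Y\circ\phi=\phi\circ X$.
\end{description}
\end{theo}
\bp (a) Let $D,D'$ be potentials of $L_1$ of order $\le m$, and let $U,V\in L_1$. By (\ref{symb}) and (\ref{br}),
$$\bigl[[D(e^{sa}f),U],[D'(e^{ta}g),V]\bigr]$$
is $e^{(s+t)a}$ times a polynomial in $s,t$ of degree $\le2m+3$. So it is killed by $(\pa_s-\pa_t)^\nu$, where $\nu=2m+4$. At $s=t=0$ this reads
$$\sum_{j=0}^\nu(-1)^j\binom \nu j\bigl[[D(a^{\nu-j}f),U],[D'(a^jg),V]\bigr]=0.$$
Apply $\Phi$ to this identity. As $\Phi$ is onto, Lemma \ref{key} applies to $L_2$. As $\chi(I(L_2))$ generates the unit ideal, we conclude that every pair $u_{D,h},u_{D',k}$ is $\nu$-local.

Let $\cU_m$ be the $B$-module spanned by the $u_{D,h}$ with $D$ of order $\le m$. All pairs in $\cU_m$ are $(2m+4)$-local. By the assumption and Proposition \ref{pot} (b), some $\cU_{m_0}$ contains a map $v$ with $v(1)=1$. Theorem \ref{fam}, applied to $\bigcup_m\cU_m$, gives $\phi$. It also shows that for $m\ge m_0$ the elements of $\cU_m$ have order less than $2m+4$.

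(b) Put $\theta=Y\circ\phi-\phi\circ X$. To prove that $\theta=0$ we may localize $B$ at a minimal prime, so let $B$ be a field. Define $\nabla u=Y\circ u-u\circ X$. Then
$$\nabla u_{D,h}=u_{D_X,h}+u_{D,\Phi(X)(h)},\qquad\nabla(bu)=Y(b)u+b\nabla u.$$
By Proposition \ref{pot} (b), $\nabla$ preserves $\cU_{m_0}$. So the orders of the operators $\nabla^jv$ are bounded.

On the other hand, if $u$ has order $\le r$ along $\phi$, then (\ref{symb}) gives
$$(\nabla u)(e^{ta}f)=e^{t\phi(a)}\bigl(t^{r+1}\phi(f)\,\theta(a)\,\sigma_r(u)(a)+\dots\bigr).$$
Let $r$ be the exact order of $v$. Then $\sigma_{r+j}(\nabla^jv)(a)=\theta(a)^j\sigma_r(v)(a)$, and this vanishes identically for large $j$. Since $\sigma_r(v)\neq0$, we get $\theta=0$. \ep

\section{Isomorphisms}

A domain $A$ with field of fractions $K$ is \emph{completely integrally closed} if it contains every $b\in K$ for which there is a non-zero $c\in A$ with $cb^n\in A$ for all $n$. Noetherian integrally closed domains have this property. We extend derivations of $A$ to $K$ without changing notation.

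\begin{theo}\label{alg}
Let $L_i\subset\Der(A_i)$, $i=1,2$, be Lie subalgebras and let $\Phi:L_1\to L_2$ be an isomorphism.
\begin{description}
\item{(a)} Suppose that the $A_i$ are seminormal and that the $L_i$ are parametrized and strongly non-singular. Then there is a unique isomorphism $\phi:A_1\to A_2$ such that $\Phi(X)=\phi\circ X\circ\phi^{-1}$ for all $X\in L_1$.
\item{(b)} Suppose that the $A_i$ are domains, with fields of fractions $K_i$, and that each $L_i$ has a non-zero potential. Then the same formula holds for a unique isomorphism $\phi:K_1\to K_2$. If the $A_i$ are completely integrally closed, then $\phi(A_1)=A_2$.
\end{description}
\end{theo}
\bp (a) Here $I(L_i)=A_i$, and Theorem \ref{core} applies to $\Phi$ and to $\Phi^{-1}$ with $\chi$ the identity. We obtain homomorphisms $\phi:A_1\to A_2$ and $\phi':A_2\to A_1$ which intertwine $X$ and $\Phi(X)$. Thus $\rho=\phi'\circ\phi$ commutes with $L_1$. In particular
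\begin{equation}\label{rho}
\rho\bigl((Df)(h)\bigr)=(Df)(\rho(h))
\end{equation}
for every potential $D$ of $L_1$. As a function of $f$, the left-hand side is a differential operator along $\rho$, and the right-hand side is one along the identity. The values of these maps generate the unit ideal, so $\rho$ is the identity by Lemma \ref{uniq}. Likewise $\phi\circ\phi'$ is the identity. The argument shows that the identity is the only endomorphism commuting with $L_1$, which proves uniqueness.

(b) Theorem \ref{core}, with $\chi$ the inclusion $A_2\subset K_2$, gives an intertwining homomorphism $\phi:A_1\to K_2$. Let $D$ be a non-zero potential of $L_1$, of exact order $m$. If $\phi(a)=0$, then for large $\nu$ we have $u_{D,h}(a^\nu f)=0$ for all $f$ and $h$. As $\Phi$ is injective, $D(a^\nu f)=0$ for all $f$. Hence $a^\nu\sigma_m(D)=0$, and $a=0$. So $\phi$ extends to $K_1$, and the extension is still intertwining. We get $\phi':K_2\to K_1$ in the same way. The argument with (\ref{rho}), now for maps $A_1\to K_1$, shows that $\phi'\circ\phi$ is the identity and that $\phi$ is unique. By symmetry $\phi'=\phi^{-1}$.

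Finally, choose $f$ and $h$ with $u_{D,h}(f)\ne0$. For $a\in A_1$, the series $u_{D,h}(e^{ta}f)\in A_2[[t]]$ is $e^{t\phi(a)}$ times a non-zero polynomial. Lemma \ref{exp} (a) gives a non-zero $c\in A_2$ with $c\,\phi(a)^n\in A_2$ for all $n$. If $A_2$ is completely integrally closed, then $\phi(A_1)\subset A_2$. The same applies to $\phi^{-1}$. \ep

We now turn to manifolds. In the next theorem the Lie algebras need not be parametrized.

\begin{theo}\label{geo}
Let $L_i\subset\X(N_i)$, $i=1,2$, be Lie algebras of vector fields of class $\cC$ and let $\Phi:L_1\to L_2$ be an isomorphism.
\begin{description}
\item{(a)} In the real-analytic and holomorphic cases, suppose that each $L_i$ has a non-zero potential. Then $\Phi=\zeta_*$ for a unique class $\cC$ diffeomorphism $\zeta:N_1\to N_2$.
\item{(b)} In the smooth case, suppose that the $L_i$ are ample. Then $\Phi=\zeta_*$ for a unique diffeomorphism $\zeta:S(L_1)\to S(L_2)$. In particular, $N_1$ and $N_2$ are diffeomorphic if neither Lie algebra has a common zero.
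\end{description}
\end{theo}
\bp (a) The rings of analytic germs are noetherian and integrally closed. Hence the domain $\cC(N_i)$ is completely integrally closed, and Theorem \ref{alg} (b) applies.

(b) Put $S_i=S(L_i)$. We write $D$ for potentials of $L_1$ and $E$ for potentials of $L_2$. Let $\Omega_2\subset S_2$ be the open set of points at which some $\Phi(Df)$ does not vanish. Each point of $\Omega_2$ has a neighbourhood $V$ on which some function $\Phi(Df)(h)$ and some element of $I(L_2)$ have no zeros. Theorem \ref{core} applies to the restriction $\chi:C^\infty(N_2)\to C^\infty(V)$ and gives a smooth map $V\to N_1$. By uniqueness, these maps glue to a smooth map $\psi:\Omega_2\to N_1$. For $q\in\Omega_2$ we have
\begin{align}
&T\psi\bigl(\Phi(X)(q)\bigr)=X(\psi(q))\quad\text{for all }X\in L_1,\label{p1}\\
&\Phi(Df)(q)=0\quad\text{if $f$ vanishes near }\psi(q).\label{p2}
\end{align}
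To see (\ref{p2}), write $f=a^\nu f$ with $a(\psi(q))=0$ and $\nu$ large. In the same way $\Phi^{-1}$ gives an open set $\Omega_1\subset S_1$ and a map $\psi':\Omega_1\to N_2$. We have to show that $\Omega_i=S_i$ and that $\psi$ and $\psi'$ are mutually inverse.

\smallskip\noindent
\emph{Step 1. The graphs $G=\{(\psi(q),q)\}$ and $G'=\{(p,\psi'(p))\}$ have the same closure $\Gamma$ in $N_1\times N_2$.}

Let $q\in\Omega_2$, and let $U$ and $V$ be neighbourhoods of $\psi(q)$ and $q$. By (\ref{p2}), there are $D$ and a function $f$ supported in $U$ with $\Phi(Df)(q)\ne0$. By Corollary \ref{noncom}, there are $E$ and a function $g$ supported in $V$ with $[\Phi(Df),Eg]\ne0$. Then $Df$ and $\Phi^{-1}(Eg)$ do not commute, so both are non-zero at some point $p$. This point lies in $U\cap\Omega_1$, and $\psi'(p)\in V$ by (\ref{p2}) for $\Phi^{-1}$. Thus $G$ lies in the closure of $G'$, and the claim follows by symmetry.

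By continuity, $G=\Gamma\cap(N_1\times\Omega_2)$ and $G'=\Gamma\cap(\Omega_1\times N_2)$. Both sets are open and dense in $\Gamma$, hence so is $\Gamma_0=G\cap G'$. Applying (\ref{p1}) to $\psi$ and to $\psi'$, we get
\begin{equation}\label{p3}
X(p)=0\iff\Phi(X)(q)=0\qquad\text{for }(p,q)\in\Gamma_0.
\end{equation}

\smallskip\noindent
\emph{Step 2. For every $q\in S_2$ there is $p\in N_1$ with $(p,q)\in\Gamma$.}

Every open neighbourhood $V$ of $q$ contains the support of a function $g$ with $Eg\ne0$ for some $E$. A point at which $\Phi^{-1}(Eg)$ does not vanish lies in $\Omega_1$ and is mapped by $\psi'$ into $V$. So $N_1\times V$ meets $\Gamma$, and therefore $\Gamma_0$. Thus there are $(p_n,q_n)\in\Gamma_0$ with $q_n\to q$.

Choose $X\in L_1$ with $\Phi(X)(q)\ne0$. By (\ref{p3}), $X(p_n)\ne0$ for large $n$. As $L_1$ is ample, we may assume that all $p_n$ lie in one set $S(D)$. By (\ref{p2}) and (\ref{p3}), the vector $\Phi(Df)(q_n)$ is then a non-zero linear function of the germ of $f$ at $p_n$. Suppose that $(p_n)$ has no convergent subsequence. Then we may take the $p_n$ distinct, and these germs can be prescribed independently. For a suitable $f$ the vector field $\Phi(Df)$ is unbounded near $q$, which is absurd. So we can take for $p$ a limit point of $(p_n)$.

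\smallskip\noindent
\emph{Step 3. If $(p,q)\in\Gamma$ and $p\in S_1$, then $q\in\Omega_2$.}

Choose $X=Df$ with $X(p)\ne0$, put $Y=\Phi(X)$, and suppose that $Y(q)=0$. Take $(p_n,q_n)\in\Gamma_0$ tending to $(p,q)$. In what follows $n$ is large, so that $Y(q_n)\ne0$ by (\ref{p3}). Fix $\tau>0$ such that the flow of $X$ takes $p$ in time $\tau$ to a point $p'\ne p$. Since $q$ is a zero of $Y$, the trajectory of $Y$ starting at $q_n$ exists on $[0,\tau]$ and tends uniformly to $q$. Let $q_n'$ be its endpoint. In a chart around $q$, Gronwall's inequality gives
$$|q_n'-q_n|\le C_1|Y(q_n)|.$$
The field $Y=\Phi(Df)$ has no zero on this trajectory, so the trajectory lies in $\Omega_2$. By (\ref{p1}), $\psi$ maps it to the trajectory of $X$ starting at $p_n$. Hence $\psi(q_n')\to p'$.

Let $\tilde f$ be equal to $f$ near $p$ and to $0$ near $p'$, and put $\tilde Y=\Phi(D\tilde f)$. By (\ref{p2}), we have $\tilde Y(q_n)=Y(q_n)$, while $\tilde Y$ vanishes in a neighbourhood of $q_n'$. Taylor's formula for $\tilde Y$ at $q_n'$ gives
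$$|Y(q_n)|=|\tilde Y(q_n)|\le C_2|q_n-q_n'|^2\le C_1^2C_2|Y(q_n)|^2,$$
with constants independent of $n$. This is impossible, since $0\ne Y(q_n)\to0$. So $Y(q)\ne0$ and $q\in\Omega_2$.

\smallskip
Now let $q\in S_2$ and take $p$ as in Step 2. Step 3 for $\Phi^{-1}$ gives $p\in\Omega_1$, and then Step 3 for $\Phi$ gives $q\in\Omega_2$. So $(p,q)\in\Gamma_0$. This shows that $\Omega_2=S_2$, that $\psi(S_2)\subset\Omega_1$, and that $\psi'\circ\psi$ is the identity. By symmetry, $\zeta=\psi'$ is a diffeomorphism $S_1\to S_2$, and $\Phi=\zeta_*$ by (\ref{p1}). For any diffeomorphism $\zeta$ with $\Phi=\zeta_*$, the maps $u_{D,h}$ are differential operators along $(\zeta^{-1})^*$. Hence $\zeta$ is unique. \ep

\noindent
{\bf Remarks.}

\smallskip\noindent
(a) Seminormality cannot be omitted from Theorem \ref{alg} (a). Take $A_1=\ka[x,y]$, $A_2=\ka[x,y^2,y^3]$ and $L=A_2\pa_x$. Over $A_2$ this Lie algebra is modular. Over $A_1$ it is the image of the potential $f\mapsto(f-y\pa_yf)\pa_x$. It is strongly non-singular over both algebras, which are not isomorphic.

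\smallskip\noindent
(b) The finiteness in Definition 2 cannot be omitted. Restrict $\X(\R^2)$ to $\R^2\setminus\{0\}$. The resulting Lie algebra is isomorphic to $\X(\R^2)$, and its sets $S(D)$ cover $\R^2\setminus\{0\}$.

\smallskip\noindent
(c) With $\ka=\mathbb Q$, Theorem \ref{alg} applies to isomorphisms of Lie rings.

\begin{cor}
Let $\Lambda_i$ be a nowhere-vanishing Nambu--Poisson tensor of class $\cC$ and degree $\ge2$ on $N_i$, for instance a Poisson tensor or the dual of a volume form. Let $L_i$ be any Lie subalgebra of $\X(N_i)$ containing the hamiltonian vector fields of $\Lambda_i$, $i=1,2$. Then every isomorphism $L_1\to L_2$ is induced by a class $\cC$ diffeomorphism $N_1\to N_2$.
\end{cor}
\bp Consider the potentials $f\mapsto\Lambda_i(df,dx_{j_1},\dots,dx_{j_r},\cdot)$, where $r+2$ is the degree of $\Lambda_i$ and the $x_j$ are the components of an embedding of $N_i$ in some $\ka^l$. They are finite in number and their values have no common zero. \ep

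The next corollary needs no finiteness assumption. It covers, for example, symmetric algebras of arbitrary non-abelian Lie algebras, and Poisson fields.

\begin{cor}\label{pois}
Let $A_1,A_2$ be Poisson algebras which are domains with non-zero brackets, and let $K_1,K_2$ be their fields of fractions. Every Lie algebra isomorphism $\Psi:A_1\to A_2$ has the form
$$\Psi(f)=c\,\phi(f)+z(f).$$
Here $c$ is a non-zero Casimir element of $K_2$, the map $\phi:K_1\to K_2$ is a field isomorphism with $\phi\{f,g\}_1=c\{\phi f,\phi g\}_2$, and $z$ is a linear map into the Casimir elements of $K_2$ which vanishes on $\{A_1,A_1\}_1$. If the $A_i$ are completely integrally closed, then $\phi(A_1)=A_2$.
\end{cor}
\bp The map $\Psi$ preserves centres, so it induces an isomorphism of the Lie algebras of hamiltonian derivations. Theorem \ref{alg} (b) gives $\phi$. Use it to identify $K_1$ and $K_2$, and put $X_g=\{g,\cdot\}_2$. Then $\{f,\cdot\}_1=X_{\Psi f}$ for $f\in A_1$.

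By the Leibniz rule, $hX_g$ is a derivation of $\{\cdot,\cdot\}_2$ only if $X_h\wedge X_g=0$. Since $X_{\Psi(f^2)}=2fX_{\Psi f}$, we get $X_f\wedge X_{\Psi f}=0$. Polarization gives
$$X_f\wedge X_{\Psi g}+X_g\wedge X_{\Psi f}=0\qquad\text{for }f,g\in A_1.$$
The $X_f$ with $f\in A_1$ span a space of dimension at least $2$ over $K_2$, because the bracket is non-zero. So $X_f=0$ implies $X_{\Psi f}=0$. For $X_f\ne0$ we have $X_{\Psi f}=c_fX_f$, and $c_f=c_g$ whenever $X_f\wedge X_g\ne0$. Hence $X_{\Psi f}=cX_f$ with a single $c\ne0$.

Now $X_c\wedge X_f=0$ for all $f\in A_1$, so $X_c=0$. Therefore $z(f)=\Psi f-cf$ is a Casimir element, and $\{\cdot,\cdot\}_1=c\{\cdot,\cdot\}_2$. Finally, $\Psi\{f,g\}_1=c^2\{f,g\}_2=c\{f,g\}_1$, so $z$ vanishes on brackets. \ep

\section{Derivations}

We use two facts about power series. If $B$ is seminormal, then so is $B[[\tau]]$ \cite{BN}. If $B$ is a completely integrally closed domain, then so is $B[[\tau]]$ (\cite{Bo}, Ch.~V, \S1, no.~4).

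\begin{theo}\label{der}
Let $\Delta$ be a derivation of a Lie subalgebra $L\subset\Der(A)$. Assume one of the following:
\begin{description}
\item{(a)} $A$ is seminormal, and $L$ is parametrized and strongly non-singular;
\item{(b)} $A$ is a completely integrally closed domain, and $L$ has a non-zero potential;
\item{(c)} $A=C^\infty(N)$, and $L$ is ample.
\end{description}
Then $\Delta=\ad_Z$ for a unique $Z$, which is a derivation of $A$ in cases (a) and (b), and a vector field on $S(L)$ in case (c).
\end{theo}
\bp The Lie algebra $L[[\tau]]$ acts by derivations on the reduced algebra $A[[\tau]]$. Potentials of $L$ extend coefficientwise to potentials of $L[[\tau]]$, and $\Phi=\exp(\tau\Delta)$ is an automorphism of $L[[\tau]]$.

Let $B$ be $A$ in case (a), its field of fractions in case (b), and $C^\infty(V)$ for a small neighbourhood $V$ of a point of $S(L)$ in case (c). In each case $I(L)$ generates the unit ideal of $B$. The two ideals in Theorem \ref{core}, for the natural map $\chi:A[[\tau]]\to B[[\tau]]$, are the unit ideal because they are so modulo $\tau$. We obtain a homomorphism $\phi:A[[\tau]]\to B[[\tau]]$ with
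$$\Phi(X)(\phi(a))=\phi(X(a))\qquad\text{for }X\in L,\ a\in A.$$
By Lemma \ref{uniq}, $\phi(a)\equiv a$ modulo $\tau$. So $\phi(a)\equiv a+\tau Z(a)$ modulo $\tau^2$, for a derivation $Z:A\to B$. Comparing the coefficients of $\tau$, we get $\Delta(X)=[Z,X]$.

In case (b), Lemma \ref{exp} (a) gives a non-zero $c\in A[[\tau]]$ with $c\,\phi(a)^n\in A[[\tau]]$ for all $n$, as in the proof of Theorem \ref{alg}. Hence $\phi(a)\in A[[\tau]]$ and $Z(A)\subset A$.

In cases (a) and (b), a derivation $Z'$ commuting with $L$ satisfies $Z'(h)^2I(L)=0$ by Lemma \ref{key}. So $Z'=0$, which proves uniqueness. In case (c), the vector field $Z$ is unique on every open subset of $S(L)$ by Corollary \ref{noncom}, so the local solutions glue together. \ep

\section{Geometric structures}

Let $N$ be a connected manifold of class $\cC$ and of dimension $n\ge1$. By a \emph{Lie equation} we mean a linear differential operator $P$ of class $\cC$, from vector fields to sections of a vector bundle $F$, whose kernel $L_P\subset\X(N)$ is a Lie subalgebra. The infinitesimal automorphisms of a finite collection of tensor fields, distributions or connections form such a kernel. No regularity or formal integrability of $P$ is assumed. We call $P$ \emph{locally homogeneous} if any point can be taken to any other by a local diffeomorphism which, together with some local isomorphism of $F$ covering it, preserves $P$.

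\medskip\noindent
{\bf Definition 4.} Let $h_p(k)$ be the dimension of the space of $k$-jets of formal power series solutions of $PX=0$ at the point $p$. We say that $P$ \emph{admits an arbitrary function} if $h_p(k)/k^{n-1}$ is unbounded for some $p$.

\medskip
For an involutive system this means that the last Cartan character is non-zero. In classical language, the general solution depends on at least one function of $n$ variables. The condition is formal and concerns a single point, but it yields global solutions.

\begin{prop}\label{growth}
Let $P$ be a Lie equation, locally homogeneous in the smooth case. Then $P$ admits an arbitrary function if and only if $L_P$ has a non-zero potential with coefficients of class $\cC$. In the smooth case, finitely many sets $S(D)$ then cover $N$.
\end{prop}
\bp Let $D\ne0$ be such a potential, and let $p$ be a point at which its principal symbol does not vanish. Some component of $D$ is then surjective on formal power series at $p$, by the formal Cauchy--Kovalevskaya theorem. Hence $h_p(k)\ge\binom{n+k}{n}$.

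Conversely, let $h_p(k)/k^{n-1}$ be unbounded. In coordinates centred at $p$, the Taylor expansion of $P$ is a matrix with $n$ columns over
$$\widehat\cD=\ka[[x_1,\dots,x_n]][\pa_1,\dots,\pa_n].$$
We claim that $P\circ D=0$ for some non-zero column $D\in\widehat\cD^{\,n}$.

The ring $\widehat\cD$ is a left and right noetherian domain. So it has a skew field of fractions, whose elements are both left and right fractions. If the claim fails, then $P$ is injective on columns over this skew field, and thus has a left inverse. Clearing denominators, we get a matrix $R$ over $\widehat\cD$ and a non-zero $Q\in\widehat\cD$ with $RP=Q\cdot\mathrm{Id}$. Then $Q$ kills every component of every formal solution. Write
$$Q=\sum_\gamma x^\gamma q_\gamma(x_1\pa_1,\dots,x_n\pa_n),$$
where the $q_\gamma$ are polynomials and the entries of $\gamma\in\mathbb Z^n$ are bounded below. Order exponents by degree and then lexicographically, and take the least $\gamma$ with $q_\gamma\ne0$. If $x^\alpha$ is the least monomial of a non-zero series in $\ker Q$, then $q_\gamma(\alpha)=0$. The dimension of the space of $k$-jets of $\ker Q$ is the number of such least monomials with $|\alpha|\le k$. A non-zero polynomial has $O(k^{n-1})$ zeros in $\{0,\dots,k\}^n$. So $h_p(k)=O(k^{n-1})$, a contradiction. This proves the claim.

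Let $m$ be the order of the formal operator $D$, and $d$ that of $P$. Consider the operators of order $\le m$ from functions to vector fields, and let functions act on them by composition on the right. These operators are the sections of a vector bundle $\cD_m(TN)$, since locally each component is uniquely a sum $\sum_{|\alpha|\le m}\pa^\alpha\circ c_\alpha$. Composition with $P$ is a vector bundle morphism
$$P_m:\cD_m(TN)\to\cD_{m+d}(F),$$
and global sections killed by $P_m$ are potentials of $L_P$. By the claim, the minors of $P_m$ whose size is the rank of $\cD_m(TN)$ have zero Taylor series at $p$.

In the analytic cases it follows that $P_m$ is injective on no fibre. Its kernel is thus a non-zero coherent sheaf. It has a non-zero global section by Cartan's Theorem A, which holds on Stein and on real-analytic manifolds \cite{Ca,Gr}.

In the smooth case $P_m$ has constant rank by homogeneity. So its kernel is a vector bundle of positive rank, whose sections are generated by finitely many $D_1,\dots,D_r$. The union of the $S(D_j)$ is the set of points at which $Df$ is non-zero for some local section $D$ of the kernel and some $f$. This set is non-empty and invariant under the local symmetries of $P$. Hence it is $N$. \ep

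Combining Proposition \ref{growth} with Theorems \ref{geo} and \ref{der}, we obtain the following.

\begin{theo}\label{erl}
Let $P_i$ be a Lie equation of class $\cC$ on a connected manifold $N_i$ which admits an arbitrary function, $i=1,2$. In the smooth case assume that the $P_i$ are locally homogeneous. Then every isomorphism $L_{P_1}\to L_{P_2}$ is induced by a unique class $\cC$ diffeomorphism $N_1\to N_2$. Every derivation of $L_{P_i}$ is the bracket with a unique class $\cC$ vector field on $N_i$.
\end{theo}

\noindent
{\bf Remark.} The growth condition is sharp in every dimension $n\ge2$. Consider the equations $dt(X)=0$ and $[\pa_t,X]=0$ on $\R^{n-1}\times\R$ and on $\R^{n-1}\times S^1$, where $t$ is the last coordinate. Both systems are analytic and homogeneous, with $h_p(k)=(n-1)\binom{n-1+k}{n-1}$. Both Lie algebras are isomorphic to $\X(\R^{n-1})$, but the manifolds are not homeomorphic.

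\end{document}
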